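\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\allowdisplaybreaks

\begin{document}

\title[Expansion by an arbitrary curvature function]{Convex Hypersurfaces Expanded By Support Function And An Arbitrary Curvature Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed convex hypersurfaces in $\R^{n+1}$ that expand with speed $u^\alpha f^\beta$, where $u$ is the support function and $f$ is an increasing symmetric function of the principal radii, homogeneous of degree one. For $\beta>0$ and $\alpha\le\max\{0,1-\beta\}$, and with no concavity or boundary condition on $f$, we show that the flow has a unique convex weak solution, that this solution becomes smooth and uniformly convex, and that it converges smoothly after rescaling to a sphere centered at the origin. For $n=2$ and $\alpha\le0<\beta<1$, smooth uniformly convex solutions never become singular, whatever $f$ is. In general we find two conditions on the boundary values of $f$ that are necessary for the absence of singularities, and we prove that they are sufficient for large classes of $f$. In particular, the two structure conditions that Ding and Li expected to be superfluous are not needed for the asymptotic behaviour, but cannot be dropped from their smooth existence theorem when $n\ge3$ or $\beta>1$.
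\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Huisken \cite{H} proved that the mean curvature flow shrinks a closed convex hypersurface to a round point, and the same question has since been asked for many other speeds. For expanding flows it goes back to Gerhardt \cite{G1} and Urbas \cite{U}, who treated speeds of degree one in the principal radii under concavity assumptions. Nonhomogeneous speeds were considered by Chow and Tsai \cite{CT}, and other degrees by Gerhardt \cite{G2}. For surfaces and degrees at most one, Li, Wang and Wei \cite{LWW} showed that concavity is not needed. Speeds that also involve the support function appear in the work of Ivaki \cite{I} and Sheng and Yi \cite{SY} for elementary symmetric functions, and in the work of Ding and Li \cite{DL1,DL2,DL3} for general curvature functions.

Let $M_0\subset\R^{n+1}$, $n\ge2$, be a closed convex hypersurface with the origin in its interior. We are concerned with the flow
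\begin{equation}\label{flow}
\frac{\p X}{\p t}=u^\alpha f^\beta(\la_1,\dots,\la_n)\,\nu,\qquad X(\cdot,0)=X_0,
\end{equation}
where $\nu$ is the outer unit normal, $u=\langle X,\nu\rangle$, and $\la_i$ are the principal radii of curvature. Throughout, $f$ is a smooth, positive, symmetric function on the positive cone $\Gamma^+\subset\R^n$ such that
\begin{equation}\label{basic}
f\text{ is homogeneous of degree one},\qquad \dot f^i:=\frac{\p f}{\p\la_i}>0.
\end{equation}
We rescale time so that $f(1,\dots,1)=1$. The dual function is $f_*(\ka)=1/f(1/\ka_1,\dots,1/\ka_n)$.

The main theorem of \cite{DL1} assumes that $\alpha\le0<\beta\le1-\alpha$ and that
\begin{itemize}
\item[(i)] $f$ is inverse concave, that is, $f_*$ is concave;
\item[(ii)] $f_*$ vanishes on $\p\Gamma^+$.
\end{itemize}
It asserts that a smooth, uniformly convex $M_0$ stays so for all time and becomes round after rescaling. This was extended to star-shaped hypersurfaces in \cite{DL2} and to all $\alpha\le0<\beta$ in \cite[Theorem 1.3]{DL3}. In these extensions $f_*$ is still concave and vanishes on the boundary of its cone of definition. Ding and Li state in \cite{DL1} that they believe (i) and (ii) to be superfluous.

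Our first result removes both conditions, in the larger range
\begin{equation}\label{range}
\beta>0,\qquad \alpha\le\max\{0,1-\beta\}.
\end{equation}
It is stated for weak solutions (Definition \ref{weak}). Corollary \ref{cor} will show that this cannot be avoided.

\begin{theorem}\label{t1}
Assume \eqref{basic} and \eqref{range}. Let $M_0$ be the boundary of any convex body with the origin in its interior. Then \eqref{flow} has a unique maximal weak solution by closed convex hypersurfaces $M_t$, $0\le t<T^*$, and $T^*=\infty$ if and only if $\alpha+\beta\le1$. It agrees with the smooth, uniformly convex solution as long as there is one.

Moreover, there is $t_0<T^*$ such that $M_t$ is a smooth, uniformly convex solution on $[t_0,T^*)$, and
\begin{equation}\label{rate}
\big\|\phi(t)^{-1}u(\cdot,t)-1\big\|_{C^k(\Sn)}\le C_k\,\phi(t)^{\alpha-1}\qquad\text{for } t_0\le t<T^*,\ k\ge0.
\end{equation}
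Here $\phi$ is a solution of $\phi'=\phi^{\alpha+\beta}$ that tends to infinity as $t\to T^*$. In particular $\phi^{-1}M_t$ converges in the $C^\infty$-topology to the unit sphere centered at the origin.
\end{theorem}

We call the flow \emph{regular} if, for every smooth, uniformly convex $M_0$ enclosing the origin, the solution is smooth and uniformly convex on all of $[0,T^*)$. By Theorem \ref{t1}, the conclusion of the theorem of \cite{DL1} holds exactly when the flow is regular. For surfaces we prove the following.

\begin{theorem}\label{t2}
Let $n=2$ and $\alpha\le0<\beta<1$. Then the flow is regular for every $f$ satisfying \eqref{basic}.
\end{theorem}

In general the answer depends on the boundary values of $f$. Both $f$ and $f_*$ extend continuously to $\overline{\Gamma^+}$ \cite[Lemma 1]{AMZ}. On the positive cone of $\R^{n-1}$ we put
\[
f_0(\la')=f(0,\la'),\qquad f_\infty(\la')=\lim_{s\to\infty}f(s,\la').
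\]
By \eqref{basic}, $f_0$ is either positive or identically zero, and $f_\infty$ is either finite or identically infinite. Condition (ii) says that $f_\infty\equiv\infty$.

\begin{theorem}\label{t3}
Assume \eqref{basic} and \eqref{range}. If the flow is regular, then
\begin{itemize}
\item[(A)] either $f_\infty\equiv\infty$, or $\beta\le1$ and $f_\infty$ is concave;
\item[(B)] either $f_0\equiv0$, or $\alpha\le0$ and $f_0$ is inverse concave.
\end{itemize}
Conversely, {\rm(A)} and {\rm(B)} imply that the flow is regular in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha\le0$, $f$ is inverse concave, and $f_*$ extends to a smooth symmetric function with positive first derivatives on a neighbourhood of $\{\ka\in\overline{\Gamma^+}:f_*(\ka)>0\}$;
\item[(b)] $\alpha>0$ and $f$ is concave;
\item[(c)] $n=2$, and each of $s\mapsto f(s,1)$ and $s\mapsto f_*(s,1)$ is convex or concave on some interval $(0,s_0)$.
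\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{range}. If $n\ge3$ or $\beta>1$, the flow is not regular for some $f$ satisfying \eqref{basic} and {\rm(i)}. If $n\ge3$, it is not regular for some $f$ satisfying \eqref{basic} and {\rm(ii)}. If $\alpha>0$, it is not regular for some $f$ satisfying \eqref{basic}, {\rm(i)} and {\rm(ii)}.
\end{corollary}

We comment on the hypotheses. Under (ii) the extension in (a) is automatic, so case (a) contains the theorem of \cite{DL1} and replaces (ii) by a necessary and sufficient condition. The assumption in (c) only excludes infinitely many changes of convexity as $s\to0$; it holds for all semialgebraic $f$. Theorem \ref{t1} is false for $\alpha=1$, because a sphere that is not centered at the origin then expands homothetically. We do not treat the range $0<\alpha<1<\alpha+\beta$. We also leave open whether (A) and (B) are always sufficient, for instance when $n=2$, $\alpha<0$, $\beta=1$ and (c) fails.

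Here are two families of examples, up to normalization. For $n=2$ and $p<-1$, the function $(\la_1^p+\la_2^p)^{1/p}$ violates both (i) and (ii). By case (c), its flow is regular in the range \eqref{range} if and only if $\beta\le1$. Next let $f=(\sigma_k/\sigma_l)^{1/(k-l)}$, where $0\le l<k\le n$ and $\sigma_k$ are the elementary symmetric polynomials. Then $f$ and $f_*=(\sigma_{n-l}/\sigma_{n-k})^{1/(k-l)}$ are concave, and $f_*$ extends to the G\aa rding cone $\Gamma_{n-l}$. By cases (a) and (b), the flow is regular in the range \eqref{range} if and only if
\[
(\,l=0\ \text{ or }\ \beta\le1\,)\quad\text{and}\quad(\,k=n\ \text{ or }\ \alpha\le0\,).
\]

For the asymptotics we use the normalized function $\tilde u=u/\phi$ and the time $\tau=\log\phi$, which satisfy
\begin{equation}\label{norm}
\p_\tau\tilde u=\tilde u^\alpha f^\beta(\tilde\la)-\tilde u .
\end{equation}
Thus \eqref{rate} is exponential convergence in $\tau$. The exponent $\alpha-1$ is the eigenvalue of the linearization of \eqref{norm} on the first spherical harmonics. We first prove $\tilde u\to1$ uniformly, using only comparison arguments. Smoothness then follows from Wang's parabolic version \cite{W} of Savin's small perturbation theorem \cite{S}, which needs no concavity. As a result, curvature estimates are required only on compact time intervals.

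Several ideas are borrowed. The gradient estimate is a viscosity form of the Aleksandrov reflection argument of Chow and Gulliver \cite{CG}, which was applied to smooth solutions of \eqref{flow} in \cite{DL3}. Eventual smoothness of weak solutions was proved for the inverse mean curvature flow by Huisken and Ilmanen \cite{HI}, by other means. The pinching estimate for surfaces follows the approach of Andrews \cite{A2} and of \cite{LWW}, which contains the case $\alpha=0$ of Theorem \ref{t2}. Conditions (A) and (B), and the idea of testing them on degenerate convex bodies, are modelled on the work of Andrews, McCoy and Zheng \cite{AMZ} on contracting flows. Kr\"oner and Scheuer \cite{KS} used that idea to show that the speed $H^{-\beta}$, $\beta>1$, can destroy convexity.

Section 2 collects formulas and quoted results, and sets up weak solutions. Section 3 contains the a priori estimates. Theorem \ref{t1} is proved in Section 4, and the remaining results in Section 5.

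\section{Preliminary}

We write $q=\alpha+\beta-1$, and $b[w]=\nabla^2w+wI$ for a function $w$ on $\Sn$. Let $F$ and $F_*$ be the functions of symmetric matrices obtained by applying $f$ and $f_*$ to the eigenvalues. Recall that a symmetric function of the eigenvalues that is smooth, monotone or concave has the same property as a function of the matrix. We denote the second derivative of $F$ in the direction $B$ by $\ddot F[B,B]$.

If a smooth, uniformly convex hypersurface has support function $u$, then $b=b[u]$ is a Codazzi tensor whose eigenvalues are the principal radii. As in \cite{DL1,U}, the flow \eqref{flow} is equivalent to
\begin{equation}\label{eq}
u_t=S:=u^\alpha F^\beta(b[u]).
\end{equation}
If $u$ is a solution, then so is $c\,u(x,c^qt)$ for $c>0$. The reciprocal $w$ of the radial function is the support function of the polar body, and it solves
\begin{equation}\label{polar}
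w_t=-w\,(w^2+|\nabla w|^2)^{\frac{1-\alpha}2}f_*^{-\beta}(\ka).
\end{equation}
Here the principal curvatures $\ka_i$ are the eigenvalues of $w^3(w^2+|\nabla w|^2)^{-1/2}\,b[w]$ with respect to $w^2I+\nabla w\otimes\nabla w$.

Choose an orthonormal frame that diagonalizes $b$ at a point, and put $\omega_i=u_i/u$ and $p_i=\nabla_iF/F$. Since $\p_tb=\nabla^2S+SI$, we have
\begin{equation}\label{bii}
\frac{\p_tb_{ii}}S=1-\alpha+\frac{\alpha\la_i}u+\alpha(\alpha-1)\omega_i^2+2\alpha\beta\omega_ip_i+\beta(\beta-1)p_i^2+\beta\frac{\nabla_i\nabla_iF}F .
\end{equation}
The Ricci identity gives $\nabla_1\nabla_1b_{kk}=\nabla_k\nabla_kb_{11}+\la_k-\la_1$, and so
\begin{equation}\label{F11}
\nabla_1\nabla_1F=\ddot F[\nabla_1b,\nabla_1b]+\sum_k\dot f^k\,(\nabla_k\nabla_kb_{11}+\la_k-\la_1).
\end{equation}
For $\alpha\le0<\beta$ and all real $\omega,p$,
\begin{equation}\label{quad}
\alpha(\alpha-1)\omega^2+2\alpha\beta\omega p+\beta(\beta+1)p^2=(\alpha\omega+\beta p)^2-\alpha\omega^2+\beta p^2\ge0 .
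\end{equation}
For symmetric matrices $H>0$ and $B$ we shall use the curve
\begin{equation}\label{curve}
H(s)=(H^{-1}-sH^{-1}BH^{-1})^{-1}=H+sB+s^2BH^{-1}B+O(s^3).
\end{equation}

We quote three known results. The first is \cite[Lemma 5]{BCD}. Suppose that the smallest eigenvalue of a Codazzi tensor $h$ has a local minimum at a point. Diagonalize $h$ there, with $h_{11}=\dots=h_{\ell\ell}$ smaller than the other eigenvalues, and let $B=\nabla_1h$. Then
\begin{equation}\label{eig}
B_{kl}=0\ \text{ if }\min\{k,l\}\le\ell,\qquad \nabla_k\nabla_kh_{11}\ge2\sum_{l>\ell}\frac{B_{kl}^2}{h_{ll}-h_{11}}\ \text{ for all }k.
\end{equation}

The other two concern equations $w_t=G(D^2w,Dw,w,x)$. If $G$ is smooth and uniformly elliptic, then $C^2$ bounds for a smooth solution imply interior $C^{2,\gamma}$ bounds, provided that $G$ is concave in $D^2w$ (Krylov \cite{K}) or $n=2$ (Andrews \cite[Theorem 5]{A1}). Bounds for all higher derivatives then follow from Schauder theory. Finally, we need the following case of \cite[Theorem 1.1]{W}, in which the norms are parabolic.

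\begin{theorem}[Wang]\label{wang}
Let $G(M,p,z,x)$ be continuous and nondecreasing in $M$, with $G(0,0,0,x)=0$. Suppose that $G$ is smooth and uniformly elliptic on the set $\{|M|,|p|,|z|\le\delta_0,\ x\in\overline B_1\}$. For every small $\delta>0$ there are $\mu,C>0$, depending only on $n$, $\delta$ and the restriction of $G$ to this set, with the following property. Every viscosity solution of $w_t=G(D^2w,Dw,w,x)$ in $B_1\times(-1,0]$ with $|w|\le\mu$ satisfies $\|w\|_{C^2}\le\delta$ and $\|w\|_{C^{2,1/2}}\le C$ in $B_{1/2}\times(-\frac14,0]$.
\end{theorem}

We now define weak solutions, following the usual convention for convex viscosity solutions of Monge--Amp\`ere equations.

\begin{definition}\label{weak}
Let $u$ be positive and continuous on $\Sn\times[0,T)$, and let each $u(\cdot,t)$ be the support function of a convex body. We call $u$ a \emph{subsolution} if $\psi_t\le\psi^\alpha F^\beta(b[\psi])$ at every point with $t>0$ where a $C^2$ function $\psi$ touches $u$ locally from above. We call $u$ a \emph{supersolution} if the opposite inequality holds at every point with $t>0$ where $\psi$ touches $u$ locally from below and $b[\psi]>0$. A \emph{weak solution} is a function with both properties, and $M_t$ is the boundary of the corresponding body.
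\end{definition}

A support function is touched from below by a linear function at each point. Hence $b[\psi]\ge0$ wherever $\psi$ touches it from above, and the definition makes sense. By monotonicity of $F$, smooth convex sub- and supersolutions of \eqref{eq} are also sub- and supersolutions in this sense.

In the rest of this section, in Lemma \ref{time}, and in Step 1 of Section 4, we use only that $f$ is continuous on $\overline{\Gamma^+}$, positive on $\Gamma^+$, symmetric, nondecreasing, homogeneous of degree one and normalized.

\begin{lemma}\label{double}
Let $u$ be a subsolution and $v$ a supersolution, and let $j,\theta,\delta>0$. Suppose that
\begin{equation}\label{pen}
u(x,t)-v(y,s)-\Psi(x,y)-\frac j2(t-\theta s)^2-\frac\delta{s_1-s}
\end{equation}
has a local maximum at a point with $t>0$ and $0<s<s_1$, near which $\Psi$ is smooth. Suppose also that some linear isometry $P:T_x\Sn\to T_y\Sn$ satisfies
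\begin{equation}\label{iso}
\frac{d^2}{dr^2}\Big|_{r=0}\Psi(\exp_xr\xi,\exp_yrP\xi)<v(y,s)-u(x,t)\qquad\text{for all }|\xi|=1 .
\end{equation}
Then $u(x,t)^{-\alpha}\le\theta\,v(y,s)^{-\alpha}$.
\end{lemma}

\begin{proof}
Take normal coordinates at $x$ and at $y$, and apply the theorem on sums \cite[Theorem 3.2]{CIL} in the space-time variables. For any $\ep>0$ it provides a limit of superjets of $u$ at $(x,t)$ and a limit of subjets of $v$ at $(y,s)$. Their time derivatives are $a=j(t-\theta s)$ and $\theta a-\delta(s_1-s)^{-2}$. Their spatial Hessians $A$ and $A'$ are such that $A(\xi,\xi)-A'(P\xi,P\xi)$ exceeds the left side of \eqref{iso} by at most $\ep$. For small $\ep$ we obtain
\[
0\le A+uI<P^*(A'+vI)P .
\]
In particular $A'+vI>0$, so both inequalities of Definition \ref{weak} pass to the limit:
\[
u^{-\alpha}a\le F^\beta(A+uI)\le F^\beta(A'+vI)\le v^{-\alpha}\theta a .
\]
The third term is positive. Hence $a>0$, and we may divide by $a$.
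\end{proof}

\begin{lemma}\label{comp}
Let $u$ be a subsolution and $v$ a supersolution on $[0,T)$. If $u\le v$ at $t=0$, then $u\le v$. If $u<v$ at $t=0$ and $0<\theta<1$, then
\begin{equation}\label{strict}
u(x,\theta s)<v(x,s)\qquad\text{on }\Sn\times[0,T).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows by applying the second to $c\,u(x,c^qt)$ and letting $c,\theta\uparrow1$. Suppose that \eqref{strict} fails for the first time at $s=s_1>0$. For $\delta>0$ put
\[
-\mu=\max_{x\in\Sn,\ 0\le s<s_1}\Big\{u(x,\theta s)-v(x,s)-\frac\delta{s_1-s}\Big\}.
\]
Then $\mu>0$, and $\mu\to0$ as $\delta\to0$. For small $\delta$, every maximum point $(\bar x,\bar s)$ therefore has $\bar s>0$.

Maximize \eqref{pen} with $\Psi=\frac j2|x-y|^2$ over $t\in[0,s_1]$ and $s\in[0,s_1)$, where $|x-y|$ is the distance in $\R^{n+1}$. As $j\to\infty$, a subsequence of the maximum points converges to a point $(\bar x,\theta\bar s,\bar x,\bar s)$ with $(\bar x,\bar s)$ as above. So for large $j$ the maximum is interior, and
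\[
-\mu<u(x,t)-v(y,s)<0 .
\]
Let $P$ be parallel transport along the shortest geodesic. The left side of \eqref{iso} equals $2j(\langle x,y\rangle-\langle\xi,P\xi\rangle)\le0$. Lemma \ref{double} now gives $(v/u)^\alpha\le\theta$. This is impossible for small $\delta$, because $v/u\to1$ as $\delta\to0$.
\end{proof}

\section{A Priori Estimates}

We begin with two estimates for weak solutions. Note that a positive support function $u$ satisfies $|u(x)-u(y)|\le(\max u)|x-y|$.

\begin{lemma}\label{time}
Let $u$ be a subsolution with $0<c\le u\le C$. For every $\ep>0$ there is $\delta>0$, depending only on $\ep,c,C,\alpha,\beta$, such that $u(x,t)\le u(x,s)+\ep$ whenever $0\le t-s\le\delta$.
\end{lemma}

\begin{proof}
Fix $x_0$ and $s$. For $R\ge3C$ let $\eta=C^2/R$ and $Z=(u(x_0,s)+\eta-R)x_0$. Every point $Y$ of the body at time $s$ satisfies
\[
|Y-Z|^2\le(R-\eta)^2+C^2\le R^2 .
\]
Hence $v=R+\langle Z,x\rangle+N(t-s)$ lies above $u$ at time $s$. If $N=\max\{c^\alpha,(3R)^\alpha\}(2R)^\beta$, then $v$ is a supersolution as long as $N(t-s)\le R$. For these $t$, Lemma \ref{comp} gives $u(x_0,t)\le u(x_0,s)+C^2/R+N(t-s)$. Choose first $R$ and then $\delta$.
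\end{proof}

\begin{lemma}\label{grad}
Let $\alpha\le0<\beta$, let $u$ be a weak solution, and put $m=\max u(\cdot,0)$. Then $u(x,t)-u(y,t)\le m|x-y|$ for all $x,y,t$.
\end{lemma}

\begin{proof}
Let $c,\theta\in(0,1)$ and $w(x,t)=c\,u(x,c^qt)$. It is enough to show that
\[
Z(x,y,s):=w(x,\theta s)-u(y,s)-m|x-y|<0
\]
on the common time interval of $w$ and $u$. This holds at $s=0$. Suppose that it fails for the first time at $s_1$, and let $-\mu$ be the maximum of $Z-\delta/(s_1-s)$ over $s<s_1$. As before, $\mu>0$ and $\mu\to0$ as $\delta\to0$. By \eqref{strict}, $Z(x,x,s)$ has a negative maximum over $s\le s_1$. Thus for small $\delta$ all maximum points have $s>0$ and $x\ne y$.

Maximize \eqref{pen} for the pair $w,u$, with $\Psi=m|x-y|$. For large $j$ along a subsequence we obtain an interior maximum with $x\ne y$ and
\[
-\mu<w(x,t)-u(y,s)-m|x-y|<0 .
\]
Let $e=(x-y)/|x-y|$, and let $P$ be the reflection in $e^\perp$, which interchanges $x$ and $y$. For small $r$,
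\[
\Psi(\exp_xr\xi,\exp_yrP\xi)=2m\langle\exp_xr\xi,e\rangle .
\]
The second derivative at $r=0$ is $-m|x-y|$, so \eqref{iso} holds. Hence $(w/u)^{|\alpha|}\le\theta$. Since $w(x,t)>u(y,s)-\mu$, this is impossible for small $\delta$.
\end{proof}

For the rest of this section we assume \eqref{basic} and \eqref{range}, and $u$ is a smooth, uniformly convex solution of \eqref{eq} on $[0,T)$ with
\begin{equation}\label{finite}
T<\infty,\qquad \sup u<\infty .
\end{equation}
Then $1/u$ and $|\nabla u|$ are bounded as well. The positive constants $c$ and $C$ may depend on $T$, $\sup u$, $M_0$, $f$, $\alpha$ and $\beta$. Observe that $\min\la_i\le F\le\max\la_i$, and that $\beta\le1$ implies $q\le0$. The next two lemmas adapt estimates of \cite{DL1,DL3,G2}.

\begin{lemma}\label{speed}
We have $F\ge c$. If $q\le0$, or if $\sum_i\dot f^i\la_i^2\ge cf^2$ on $\Gamma^+$, then also $F\le C$.
\end{lemma}

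\begin{proof}
Let $a^{ij}=\beta SF^{-1}\,\p F/\p b_{ij}$ and $\mathcal L=\p_t-a^{ij}\nabla_i\nabla_j$. Put $Q=S/u$ and $\rho^2=u^2+|\nabla u|^2$. Using $a^{ij}b_{ij}=\beta S$ and $\nabla_i(\rho^2/2)=\la_iu_i$, we compute
\begin{align*}
\mathcal LQ&=qQ^2+\frac2u\,a^{ij}u_iQ_j,\\
\mathcal L\frac{\rho^2}2&=(1+\beta)uS+\alpha S\frac{|\nabla u|^2}u-\sum_ia^{ii}\la_i^2 .
\end{align*}
By the first equation, $1/Q_{\min}(t)\le1/Q_{\min}(0)+|q|t$, and $Q_{\max}$ is nonincreasing if $q\le0$.

In the remaining case choose $\ep>0$ with $\ep|\nabla u|^2\le\frac12$. At a spatial maximum of $\log Q+\ep\rho^2/2$ we have $Q_i/Q=-\ep\la_iu_i$, and therefore
\[
\p_t\Big(\log Q+\frac{\ep\rho^2}2\Big)\le CS+(\ep^2|\nabla u|^2-\ep)\sum_ia^{ii}\la_i^2\le S(C-cF).
\]
The right side is negative when $Q$ is large, so $Q$ is bounded.
\end{proof}

We turn to the principal radii.

\begin{lemma}\label{lower}
Let $\alpha\le0$. Suppose that $f$ is inverse concave, or that $n=2$ and $f_*(s,1)$ is concave for small $s$. Then $F\le C$ and $\la_i\ge c$.
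\end{lemma}

\begin{proof}
We have $\sum\dot f^i\la_i^2=f^2\sum\dot f_*^i$. If $f_*$ is concave, then $\sum\dot f_*^i\ge f_*(1,\dots,1)=1$. In the second case $\p_sf_*(s,1)\ge c$ on $(0,1]$. So Lemma \ref{speed} gives $F\le C$.

Consider a spatial minimum of the smallest radius $\la_1$, at which $\la_1$ is small. Let $H(s)$ be the curve \eqref{curve} with $H=b$ and $B=\nabla_1b$. We claim that $1/F(H(s))=F_*(H(s)^{-1})$ is concave near $s=0$. This is clear in the first case. In the second case $\la_2\ge F\ge c$, so $\ka_2/\ka_1=\la_1/\la_2$ is small. By \eqref{eig} only $B_{22}$ can be nonzero, so only $\ka_2$ varies along the curve, and the claim follows.

By the claim, \eqref{F11} and \eqref{eig},
\[
\nabla_1\nabla_1F\ge\ddot F[B,B]+2\sum_{k,l}\frac{\dot f^kB_{kl}^2}{\la_l}\ge\frac{2(\nabla_1F)^2}F .
\]
Now \eqref{bii} and \eqref{quad} yield $\p_tb_{11}\ge S(1-\alpha+\alpha\la_1/u)$, which is positive when $\la_1\le u$. The maximum principle gives the lower bound.
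\end{proof}

\begin{lemma}\label{upper}
Let $\beta<1$. Suppose that $f$ is concave, or that $n=2$ and $f(s,1)$ is concave for small $s$. Then $\la_i\le C$.
\end{lemma}

\begin{proof}
By Lemma \ref{speed}, $F\le C$. Consider a spatial maximum of the largest radius $\la_1$, at which $\la_1$ is large, and let $B=\nabla_1b$. Then $\ddot F[B,B]\le0$. Indeed, in the second case $\la_2/\la_1\le C/\la_1$ is small, and only $B_{22}$ can be nonzero, by \eqref{eig} applied to $-b$. Hence \eqref{F11} gives $\nabla_1\nabla_1F\le0$. Since $\beta(\beta-1)<0$, the terms of \eqref{bii} that contain $p_1$ have a sum bounded above. Thus $\p_tb_{11}\le C(1+\la_1)$, and $T$ is finite.
\end{proof}

The next estimate involves no second derivatives of $f$.

\begin{lemma}\label{pinch}
Let $n=2$ and $\alpha\le0$. Suppose that $\beta<1$, or that $\beta=1$ and $f_\infty$ is finite. Then $c\le\la_i\le C$.
\end{lemma}

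\begin{proof}
Since $c\le F\le C$, it suffices to bound $r=\la_1/\la_2$, where $\la_1\ge\la_2$. Consider a spatial maximum of $r$ with $D=\la_1-\la_2>0$. The radii are smooth near this point, and at the point $\nabla_i\log\la_1=\nabla_i\log\la_2=p_i$. Write $F=\la_2f(r,1)=\la_1f(1,1/r)$. The factor $f(r,1)$ increases with $r$, and $f(1,1/r)$ decreases. As $\nabla r=0$ and $\nabla^2r\le0$, it follows that
\[
\frac{\nabla_1\nabla_1F}F\le\frac{\nabla_1\nabla_1\la_2}{\la_2},\qquad
\frac{\nabla_2\nabla_2F}F\ge\frac{\nabla_2\nabla_2\la_1}{\la_1}.
\]
The Codazzi equation gives $\nabla_1b_{12}=\la_1p_2$ and $\nabla_2b_{12}=\la_2p_1$. By the second variation formula for a simple eigenvalue,
\[
\nabla_1\nabla_1\la_2=\nabla_1\nabla_1b_{22}-\frac{2\la_1^2p_2^2}D,\qquad
\nabla_2\nabla_2\la_1=\nabla_2\nabla_2b_{11}+\frac{2\la_2^2p_1^2}D .
\]
Since $\nabla_1\nabla_1b_{22}-\nabla_2\nabla_2b_{11}=-D$, we obtain
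\[
\frac{\nabla_1\nabla_1F}{\la_1F}-\frac{\nabla_2\nabla_2F}{\la_2F}\le-\frac1{\la_1\la_2}\Big(D+\frac{2\la_2^2p_1^2+2\la_1^2p_2^2}D\Big).
\]
Combining this with \eqref{bii} for $i=1,2$, we find
\begin{align*}
\frac{\p_t\log r}S\le{}&-(1-\alpha+\beta)\frac D{\la_1\la_2}\\
&+\frac1{\la_1}\Big[\alpha(\alpha-1)\omega_1^2+2\alpha\beta\omega_1p_1-\beta\Big(1-\beta+\frac{2\la_2}D\Big)p_1^2\Big]\\
&-\frac1{\la_2}\Big[\alpha(\alpha-1)\omega_2^2+2\alpha\beta\omega_2p_2+\beta\Big(\beta-1+\frac{2\la_1}D\Big)p_2^2\Big].
\end{align*}
The last bracket is nonnegative by \eqref{quad}, because $\la_1\ge D$. Maximizing the first bracket over $p_1$ gives
\[
\p_t\log r\le\frac C{\la_1}\Big(1+\frac1{1-\beta+2/r}\Big).
\]
If $\beta<1$, the right side is bounded because $\la_1\ge F\ge c$. If $\beta=1$, it is at most $C/\la_2$, and $c\le F\le f_\infty(1)\la_2$. In both cases $\max\log r$ grows at most linearly in time.
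\end{proof}

The last estimate shows how (A) takes the place of (ii).

\begin{lemma}\label{convex}
Suppose that we are in case {\rm(a)} of Theorem \ref{t3}, that $\beta\le1$, and that $f_\infty$ is finite and concave. Then $c\le\la_i\le C$.
\end{lemma}

\begin{proof}
By Lemmas \ref{speed} and \ref{lower}, the principal curvatures stay in the compact convex set $\{\ka\in\overline{\Gamma^+}:\ka_i\le C,\ f_*(\ka)\ge c\}$. On this set \eqref{polar} is smooth, uniformly parabolic, and concave in $\nabla^2w$. By Krylov's theorem, the second fundamental form $h$ of $M_t$ and all its derivatives are bounded on $[0,T)$. It remains to bound the smallest curvature $\ka_1$ from below.

In this proof we use the parametrization \eqref{flow}, and $\nabla$ is the connection of $M_t$. Put $G=-F_*^{-\beta}$, so that $S=-u^\alpha G(h)$. Consider a spatial minimum of $\ka_1$, at which $\ka_1$ is small, and use the notation of \eqref{eig}. At this point $\nabla h_{11}=0$. Hence
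\[
\nabla_1u=\ka_1\langle X,e_1\rangle\quad\text{and}\quad\nabla_1\nabla_1u=\langle X,\nabla h_{11}\rangle+\ka_1-u\ka_1^2
\]
are $O(\ka_1)$. By the Codazzi and Gauss equations, $\nabla_1\nabla_1h_{kk}=\nabla_k\nabla_kh_{11}+O(\ka_1)$. The evolution equation $\p_th^1_1=-\nabla_1\nabla_1S-S\ka_1^2$ and \eqref{eig} therefore give
\begin{equation}\label{k1}
\p_th^1_1\ge u^\alpha\Big(\ddot G(h)[B,B]+2\sum_{k,l>\ell}\dot G^{kk}(h)\frac{B_{kl}^2}{\ka_l-\ka_1}\Big)-C\ka_1 .
\end{equation}

The quotients $B_{kl}^2/(\ka_l-\ka_1)$ are bounded, by \eqref{eig} and the bound on $\nabla^2h$. Since $\ka_1$ is small, $F_*\ge c/2$ on the segment from $h$ to $\hat h=h-\ka_1I$. We may therefore evaluate $\dot G$ and $\ddot G$ in \eqref{k1} at $\hat h$, at the cost of another error $O(\ka_1)$.

Write $\hat h=0\oplus H$, where $H>0$ has size $n-\ell\ge1$. By \eqref{eig}, $B$ is supported in the same block. The new expression in parentheses is the second derivative at $s=0$ of
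\[
G(0\oplus H(s))=-\hat F^\beta(H(s)^{-1}).
\]
Here $H(s)$ is the curve \eqref{curve}, and $\hat F$ is the matrix function of $\hat f=f(\infty,\dots,\infty,\cdot)$, with $\ell$ infinite entries. The function $\hat f$ is finite because $F_*(\hat h)>0$. It is concave because it equals $f_\infty$ or is a limit of restrictions of $f_\infty$. As $\beta\le1$ and $H(s)^{-1}$ is affine in $s$, the second derivative is nonnegative. Hence $\p_th_1^1\ge-C\ka_1$, and $\ka_1\ge ce^{-Ct}$.
\end{proof}

\section{Proof Of Theorem \ref{t1}}

\emph{Step 1. Existence and uniqueness.}
Uniqueness, and agreement with smooth solutions, follow from Lemma \ref{comp}. For existence we use Perron's method. Let $u_0$ be the support function of $M_0$, and let $T_0$ be the time in which the centered sphere of radius $\max u_0$ doubles its radius. Let $\mathcal S$ be the set of subsolutions $w$ on $[0,T_0)$ with $w\ge u_0$ and $w(\cdot,0)=u_0$. It contains the stationary function $u_0$, and its members are bounded by $2\max u_0$. Put $u=\sup\mathcal S$. Each $u(\cdot,t)$ is a support function.

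If $w\in\mathcal S$ and $h>0$, then $w(x,(t-h)^+)$ also belongs to $\mathcal S$, because a function touching it from above at a time $t\le h$ has $\psi_t\le0$. Hence $u$ is nondecreasing in $t$. Lemma \ref{time} applies uniformly to all members of $\mathcal S$, so $u$ is continuous. As a supremum of subsolutions it is a subsolution, by the argument of \cite[Lemma 4.2]{CIL}.

Suppose that $u$ is not a supersolution. Then some $\psi$ touches $u$ from below at a point $(x_1,t_1)$ with $t_1>0$, $b[\psi]>0$ and $\psi_t<\psi^\alpha F^\beta(b[\psi])$. Choose a small neighbourhood $U$ of this point and then a small $\delta>0$. The function
\[
\psi_\delta=\psi+\delta-|x-x_1|^4-(t-t_1)^2
\]
satisfies both strict inequalities in $U$ and lies below $u$ near $\p U$. Replace $u$ by $\max\{u,\psi_\delta\}$ in $U$. At each time, the one-homogeneous extension of the new function is locally convex away from the origin, and hence convex. So the new function belongs to $\mathcal S$. It exceeds $u$ at $(x_1,t_1)$, which is a contradiction.

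By restarting and using uniqueness we obtain a maximal weak solution on an interval $[0,T^*)$. It is nondecreasing in $t$, and it is unbounded if $T^*<\infty$.

\medskip
\emph{Step 2. Uniform convergence.}
Let $\Theta(r)=\int_1^r\varrho^{-\alpha-\beta}d\varrho$. The radius $r(t)$ of a centered spherical solution satisfies $\Theta(r)-t=\text{const}$. By Lemma \ref{comp}, the compact intervals
\[
I_t=\big[\Theta(u_{\min}(t))-t,\ \Theta(u_{\max}(t))-t\big]
\]
are nested and shrink as $t$ increases. Since $\Theta(\infty)=\infty$ exactly when $q\le0$, we see that $T^*=\infty$ exactly when $q\le0$. In all cases $u_{\max}\to\infty$ as $t\to T^*$. Choose $c_*\in\bigcap_tI_t$ and put $\phi(t)=\Theta^{-1}(t+c_*)$. Then $\phi'=\phi^{\alpha+\beta}$ and
\begin{equation}\label{between}
u_{\min}(t)\le\phi(t)\le u_{\max}(t).
\end{equation}

We claim that $u_{\max}/u_{\min}\to1$. If $\alpha\le0$, this follows from Lemma \ref{grad}. If $q<0$, it follows because $u_{\max}^{|q|}-u_{\min}^{|q|}=|q|\,|I_t|$ is bounded. By \eqref{range} only the case $q=0$ remains.

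In that case $e^{-t}u_{\min}$ is nondecreasing and bounded, and $u_{\max}/u_{\min}$ is nonincreasing. Suppose that the limit of this ratio exceeds $1$. The functions $u(\cdot,t)/u_{\min}(t)$ are uniformly Lipschitz. So there is a fixed smooth $\zeta_0\ge0$, $\zeta_0\not\equiv0$, such that for every $t$ we have $u(\cdot,t)\ge u_{\min}(t)(1+\zeta_0)$ after a rotation. Let $\zeta$ solve $\zeta_s=\frac\beta n\Delta\zeta$ with initial value $\zeta_0$, and set $w=e^s(1+\ep\zeta-\ep^{3/2}s)$ for $0\le s\le1$. Since $\dot f^i(1,\dots,1)=1/n$ and $\alpha+\beta=1$, Taylor expansion gives
\[
w_s-w^\alpha F^\beta(b[w])=e^s\big(-\ep^{3/2}+O(\ep^2)\big).
\]
Fix $\ep$ so small that $w$ is a uniformly convex subsolution and $\eta=\ep\min\zeta(\cdot,1)-\ep^{3/2}>0$. As $q=0$, constant multiples of $w$ are subsolutions too. Lemma \ref{comp} gives $u_{\min}(t+1)\ge e(1+\eta)u_{\min}(t)$ for all $t$. This contradicts the boundedness of $e^{-t}u_{\min}$, and the claim is proved.

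It follows from \eqref{between} that $\phi\to\infty$ and that $\tilde u=u/\phi\to1$ uniformly.

\medskip
\emph{Step 3. Smoothness at late times.}
Theorem \ref{wang} is about viscosity solutions without a convexity constraint, so we apply it to approximations of $u$. For $j\ge2$ let
\[
f^{[j]}=\min\{f,\ j\min_i\la_i\},
\]
and let $u^{[j]}$ be the weak solution given by Step 1 for $f^{[j]}$ and $M_0$. Lemma \ref{comp} gives $u^{[j]}\le u^{[j+1]}\le u$, so these solutions exist on $[0,T^*)$. By Lemma \ref{time} they are locally equicontinuous, and thus converge locally uniformly. On any compact subset of $\Gamma^+$ we have $f^{[j]}=f$ for large $j$. Hence the limit is a supersolution for $f$, and by Lemma \ref{comp} it equals $u$.

Extend $F^{[j]}$ by zero to the symmetric matrices that are not positive definite. The extension is continuous and nondecreasing, because $f^{[j]}$ vanishes on $\p\Gamma^+$. Since $u^{[j]}$ is nondecreasing in $t$, every function touching it from below has $\psi_t\ge0$. Therefore $u^{[j]}$ is a viscosity solution of the extended equation in the usual sense. In the time $\tau=\log\phi$, the function $w=u^{[j]}/\phi-1$ solves
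\[
w_\tau=(1+w)^\alpha\big(F^{[j]}(I+b[w])\big)^\beta-(1+w).
\]
We may cut off the factor $(1+w)^\alpha$ for $|w|\ge\frac12$. In normal coordinates on any unit geodesic ball, the right side then satisfies the hypotheses of Theorem \ref{wang}. On a fixed neighbourhood of the zero jet it does not depend on $j$, since $f^{[j]}=f$ near $(1,\dots,1)$.

Fix $\delta$ so small that $\|w\|_{C^2}\le\delta$ forces $|b[w]|\le\frac12$, and let $\mu$ be given by Theorem \ref{wang}. By Step 2, for every large $\tau$ we have $|u^{[j]}/\phi-1|\le\mu$ on $\Sn\times[\tau-1,\tau]$ once $j$ is large enough. We apply the theorem and let $j\to\infty$. This shows that, for some $\tau_0$, the function $\tilde u$ is a classical solution of \eqref{norm} on $\Sn\times[\tau_0,\infty)$, bounded in $C^{2,1/2}$, with $\frac12I\le b[\tilde u]\le\frac32I$. After increasing $\tau_0$, Schauder theory bounds all its derivatives uniformly. By interpolation, $\tilde u\to1$ in $C^\infty$.

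\medskip
\emph{Step 4. The rate.}
Let now $w=\tilde u-1$, and let $\bar w(\tau)$ be its mean value on $\Sn$. We compare the right side of \eqref{norm} with its value $\gamma(\tau)$ on the constant function $1+\bar w$. This gives
\[
w_\tau=\gamma(\tau)+\frac\beta n\Delta w+q(w-\bar w)+E,\qquad|E|\le C\ep(\tau)\big(|w-\bar w|+|\nabla^2w|\big),
\]
where $\ep(\tau)=\|w(\cdot,\tau)\|_{C^2}\to0$. Put $J=\int|\nabla w|^2$. On $\Sn$ we have $\int(\Delta w)^2\ge nJ$, and the $L^2$ norms of $w-\bar w$ and $\nabla^2w$ are at most that of $\Delta w$. Multiplying by $-\Delta w$ and integrating, we get for large $\tau$
\[
\frac12J'\le-\Big(\frac\beta n-C\ep\Big)\int(\Delta w)^2+qJ\le(\alpha-1+C\ep)J .
\]
As $\alpha<1$, $J$ decays exponentially. By \eqref{between}, $w(\cdot,\tau)$ has a zero, so interpolation gives $\ep\le C\|\nabla w\|_{C^1}\le CJ^{1/4}$. Hence $\ep$ is integrable in $\tau$, and the same inequality yields $J\le Ce^{2(\alpha-1)\tau}$.

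For each Killing field $Y$ of $\Sn$, the function $Yw$ solves the linearization of \eqref{norm} at $\tilde u$. This is a homogeneous, uniformly parabolic linear equation whose coefficients are bounded with all their derivatives. Interior estimates turn the $L^2$ bound into $\|Yw\|_{C^k}\le C_ke^{(\alpha-1)\tau}$. Since $w(\cdot,\tau)$ has a zero, \eqref{rate} follows. \qed

\section{Proof Of Theorems \ref{t2} And \ref{t3}}

\begin{proof}[Proof of Theorem \ref{t2} and of the sufficiency in Theorem \ref{t3}]
Let $M_0$ be smooth and uniformly convex, and let $[0,T)$ be the maximal interval on which a smooth, uniformly convex solution exists. Suppose that $T<T^*$. Then \eqref{finite} holds. We show that the radii stay in a compact subset of $\Gamma^+$.

For Theorem \ref{t2} this is Lemma \ref{pinch}.

\emph{Case} (a). By Lemma \ref{lower}, $\ka_i\le C$ and $f_*(\ka)\ge c$. If $f_\infty\equiv\infty$, then $f_*$ vanishes on $\p\Gamma^+$, so $\ka_i\ge c$. Otherwise (A) allows us to apply Lemma \ref{convex}.

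\emph{Case} (b). Here $\beta<1$ by \eqref{range}, and $f$ vanishes on $\p\Gamma^+$ by (B). Lemmas \ref{speed} and \ref{upper} give $f(\la)\ge c$ and $\la_i\le C$. Hence $\la_i\ge c$.

\emph{Case} (c). The quotient $f(s,1)/s=f(1,1/s)$ is strictly decreasing. So if $f(0,1)=0$, then $f(s,1)$ cannot be convex near $0$, and it must be concave there. The same is true of $f_*$. Thus if $\alpha>0$ the argument of case (b) applies, and if $\alpha\le0$ and $f_\infty\equiv\infty$ the first argument of case (a) applies. If $\alpha\le0$ and $f_\infty$ is finite, then $\beta\le1$ by (A), and we use Lemma \ref{pinch}.

In each case either $n=2$, or one of \eqref{eq} and \eqref{polar} is concave in the second derivatives. The estimates of Andrews and Krylov bound all derivatives up to time $T$. The solution therefore extends beyond $T$, which is a contradiction.
\end{proof}

For the necessity we use support functions that are affine along a segment. We write points of $\R^{n+1}$ as $(y,y_{n+1})$, with $y=(s,z)\in\R\times\R^{n-1}$. The one-homogeneous extension of a function $w$ on $\Sn$ is denoted by $\widehat w$.

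\begin{lemma}\label{body}
Let $a,d\in\R^{n-1}$ with $|d_i|<a_i$, let $|c|<1$, and let $N\ge1$. There is a smooth positive function $w_0$ on $\Sn$ such that $b[w_0]\ge0$ has rank at least $n-1$ everywhere, and
\[
\widehat w_0(s,z,1)=P(s,z):=1+Ncs+\frac12\sum_{i=1}^{n-1}\frac{z_i^2}{a_i+Nsd_i}
\]
near the segment $\Sigma=\{(s,0,1):|s|\le1/N\}$.
\end{lemma}

\begin{proof}
Put $r_0=1/N$. For some $r_1>r_0$, the function $P$ is smooth, positive and convex on the ball $|y|\le r_1$, with $D_z^2P>0$. Let $2\eta$ be its minimum on this ball. Let
\[
E(y)=R\Big(\sqrt{1+|y|^2}-\sqrt{1+r_0^2}\Big),
\]
with $R$ so large that $E>P+\eta$ on $|y|=r_1$. Take a smooth convex function $\chi$ with $\chi(t)=|t|$ for $|t|\ge\eta$. On the spherical cap corresponding to $|y|\le r_1$ define $w_0$ by
\[
\widehat w_0(y,1)=\tfrac12\big(P+E+\chi(P-E)\big).
\]
On the rest of $\Sn$ put $w_0(x)=R(1-\sqrt{1+r_0^2}\,x_{n+1})$.

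The two formulas agree near the boundary of the cap. Outside the cap, $w_0>0$ and $b[w_0]=RI$. Inside it, $\widehat w_0(y,1)\ge P>0$, and the Hessian in $y$ is bounded below by a convex combination of $D^2P$ and $D^2E$. It is thus nonnegative, and positive in the $z$-directions. Finally, $P-E\ge2\eta$ for $|y|\le r_0$, so $\widehat w_0(y,1)=P$ near $\Sigma$.
\end{proof}

Write either \eqref{eq} or \eqref{polar} as $w_t=\mathcal G[w]$. We extend $\mathcal G$ to nonconvex positive functions by replacing negative $\la_i$, respectively $\ka_i$, with zero. Then $\mathcal G$ is nondecreasing in $\nabla^2w$. For \eqref{eq} it is finite and continuous. For \eqref{polar} it may take the value $-\infty$, but it is finite and continuous near any jet at which $f_*>0$.

\begin{lemma}\label{obstruction}
Suppose that the flow is regular. Let $w_0$ be as in Lemma \ref{body}, and suppose that $V=\mathcal G[w_0]$ is finite on $\Sn$. Then $\widehat V$ is convex along $\Sigma$.
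\end{lemma}

\begin{proof}
For $0<\ep\le1$, the function $w_0+\ep$ is the support function of a smooth, uniformly convex body, whose polar body is smooth and uniformly convex as well. By regularity and comparison with spheres, the solutions $w^\ep$ of $w_t=\mathcal G[w]$ with these initial values are smooth and uniformly convex on a common time interval.

Given $\delta>0$, choose a smooth $V_\delta$ with $|V_\delta-V|<\delta$, and put
\[
w^\pm=w_0+tV_\delta\pm2(\delta t+\ep).
\]
By continuity there is $t_\delta>0$ such that $|\mathcal G[w^\pm]-V_\delta|<2\delta$ whenever $t,\ep\le t_\delta$. Thus $w^+_t>\mathcal G[w^+]$ and $w^-_t<\mathcal G[w^-]$. Initially $w^-<w^\ep<w^+$, and the monotonicity of $\mathcal G$ rules out a first point of contact. Hence
\[
|w^\ep(\cdot,t_\delta)-w_0-t_\delta V|\le3\delta t_\delta+2\ep .
\]
The function $(\widehat w^\ep(\cdot,t_\delta)-\widehat w_0)/t_\delta$ is convex along $\Sigma$, because $\widehat w_0$ is affine there. Letting $\ep\to0$ and then $\delta\to0$, we see that $\widehat V|_\Sigma$ is a uniform limit of convex functions.
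\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{t3}]
At a point $(s,0,1)\in\Sigma$, the only nonzero entries of $D^2\widehat w_0$ are the diagonal entries $1/(a_i+Nsd_i)$ in the $z$-directions.

Suppose that $f_\infty$ is finite. We use \eqref{polar}, with $N=1$ and $c=0$. Since $b[w_0]$ has rank at least $n-1$, $V$ is finite. The hypersurface $\{\widehat w_0=1\}$ contains $\Sigma$. Along $\Sigma$ we have $|D\widehat w_0|=1$, and the principal curvatures are $0$ and $1/(a_i+sd_i)$. Therefore
\[
\widehat V(s,0,1)=-f_\infty^\beta(a+sd).
\]
As $a$ and $d$ are arbitrary, Lemma \ref{obstruction} shows that $f_\infty^\beta$ is concave. Restricting to a ray gives $\beta\le1$. Moreover the set $\{f_\infty\ge1\}$ is convex, so the positive one-homogeneous function $f_\infty$ is concave. This proves (A).

Suppose that $f_0$ is positive. We use \eqref{eq}. At the unit vector in the direction $(s,0,1)$, the radii are $0$ and $\sqrt{1+s^2}/(a_i+Nsd_i)$. With $\sigma=Ns\in[-1,1]$ this gives
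\[
\widehat V(s,0,1)=\Big(1+\frac{\sigma^2}{N^2}\Big)^{\frac{1-\alpha+\beta}2}(1+c\sigma)^\alpha\,\big((f_0)_*(a+\sigma d)\big)^{-\beta}.
\]
By Lemma \ref{obstruction} this is convex in $\sigma$. Letting $N\to\infty$, we may drop the first factor. The choice $d=0$, $c\ne0$ excludes $0<\alpha<1$, so $\alpha\le0$ by \eqref{range}. The choice $c=0$ shows that $((f_0)_*)^{-\beta}$ is convex. Hence $\{(f_0)_*\ge1\}$ is convex, and $(f_0)_*$ is concave. This proves (B).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We ignore the normalization of $f$. The function $f=(\sum\la_i^{-1})^{-1}$ satisfies (i) and has $f_\infty$ finite, so it violates (A) if $\beta>1$. The function $f=\sum\la_i$ satisfies (i) and (ii) and has $f_0>0$, so it violates (B) if $\alpha>0$.

Now let $n\ge3$, and put
\[
g(\la)=\sum_{i<j}(\la_i^{-2}+\la_j^{-2})^{-1/2}.
\]
This function is concave and satisfies \eqref{basic}. So $f=g_*$ satisfies \eqref{basic} and (i). However,
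\[
f(\infty,\dots,\infty,\la_1,\la_2)=(\la_1^2+\la_2^2)^{1/2}
\]
is finite and not concave. Hence $f_\infty$ is finite and not concave, and (A) fails.

Finally, $f=g+\ep\sum\la_i$ satisfies \eqref{basic} and (ii), and $f_0>0$. If $f_0$ were inverse concave, then
\[
\frac1{f(0,\dots,0,1/\ka_1,1/\ka_2)}=\Big((\ka_1^2+\ka_2^2)^{-1/2}+\frac\ep{\ka_1}+\frac\ep{\ka_2}\Big)^{-1}
\]
would be concave. As $\ep\to0$ it tends to $(\ka_1^2+\ka_2^2)^{1/2}$, which is not concave. So (B) fails for small $\ep>0$.
\end{proof}

\end{document}
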